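# A short self-contained proof of Levin's effective theorem on integral points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin proved that the $S$-integral points on the complement of $n$ suitable ample divisors lie in a computable proper closed set when $(m-1)|S|<n$. We give a simpler proof, with the same exceptional set. One identity between rational functions replaces the geometric height machinery, and the theorem then follows in a page from the usual inequality for $S$-units close to $1$. We also prove that inequality, by a short polynomial argument that is the same at every place. No result on linear forms in logarithms is quoted.

## 1. Introduction

Let $X$ be a nonsingular projective variety over a number field $k$. Let $D_1,\dots,D_n$ be effective ample divisors over $k$, and put $D=\sum D_i$ and $U=X\setminus\operatorname{Supp}D$. Let $1\le m\le n$, and assume that
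$$T=\bigcup_{|I|=m}\ \bigcap_{i\in I}(\operatorname{Supp}D_i)(\bar k)$$
is finite. For $Q\in T$ put
$$\Phi_Q=\{\phi\in k(X)^*:\ \operatorname{Supp}\phi\subset\operatorname{Supp}D,\ Q\notin\operatorname{Supp}\phi\},$$
where $\operatorname{Supp}\phi$ is the support of $\operatorname{div}\phi$. Let $Z$ be the Zariski closure of
$$\bigcup_{Q\in T}\{P\in U(\bar k):\ \phi(P)=\phi(Q)\text{ for all }\phi\in\Phi_Q\}.$$

**Theorem 1 (Levin).** *Let $S$ be a finite set of places of $k$, containing the archimedean ones, with $(m-1)|S|<n$. Let $R$ be a set of $S$-integral points on $U$. Then $R\setminus Z$ is contained in an effectively computable finite set. In particular, if every $\Phi_Q$ contains a nonconstant function, then $R$ lies in an effectively computable proper closed subset of $X$.*

This is Theorem 1 of [Lev] in its sharper form, Theorem 14 (arXiv numbering). Levin's hypothesis supplies a nonconstant function at every point of $\operatorname{Supp}D$, hence at every $Q\in T$. The set $Z$ then lies in the closure of finitely many fibres of nonconstant functions, so it is proper.

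**Effectivity.** As usual, effectivity presupposes that $X$, the $D_i$ and their local heights $h_{D_i,v}$ are given by equations and formulas; see [LF, §1]. Levin also assumes a list (∗) of eight computability conditions. We use only what the sixth and eighth provide:

- **(E1)** a bound for $\sum_{v\notin S}h_{D_i,v}$ on $R$;
- **(E2)** the principal divisors supported on $D$, with functions having these divisors.

### Previous proofs

I know two proofs: Levin's, which extends arguments of Bilu [Bi] and Vojta [Vo], and Le Fourn's proof of a "tubular" generalization [LF]. Both use Silverman's theory of local heights attached to closed subschemes [Si]. They show that an integral point is close to $m$ divisors, hence to their intersection, hence to a point $Q\in T$. They then carry this closeness through the rational map $\phi$, which Levin resolves by blowing up. Finally, both quote estimates for complex and $p$-adic linear forms in logarithms. Levin uses these in the following form.

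**Proposition 2.** *Let $F$ be a number field, $\Gamma$ its group of $S'$-units for a finite set of places $S'$, and $v$ a place of $F$. For every $\varepsilon>0$ there is an effectively computable $C$ such that*
$$-\log|\gamma-1|_v\le\varepsilon h(\gamma)+C\qquad(\gamma\in\Gamma,\ \gamma\ne1).$$

The known proofs of Proposition 2 use one of the following:

- Baker's theory and its $p$-adic analogue;
- a reduction, as in [BB], to the separate complex and $p$-adic estimates for two logarithms [La, LMN, BL];
- the Thue–Siegel method [Bo, BC];
- arithmetic holonomy bounds [CDT].

Surveying the first three in 2025, Calegari, Dimitrov and Tang wrote that "there is no easy path known" to this result [CDT, §1].

### What is new

The statements are known. The contribution consists of two independent simplifications of the proof.

1. **The deduction of Theorem 1 from Proposition 2 (§3).** This part corresponds to the proofs in [Lev] and [LF]. Their chain of comparisons between local heights is replaced by one identity, Lemma 3, whose proof takes a few lines. We need no heights of subschemes, no distances to points, no functoriality of local heights and no blow-ups. The constants are read off from the identity. The pigeonhole count and the use of the functions $\phi$ are Levin's.

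2. **A direct proof of Proposition 2 (§4).** This part replaces the transcendence theory that [Lev] and [LF] quote. The reduction to two numbers is an idea of Stark and Bombieri (see [Bo, BB, CDT]). The determinant is Laurent's [La], with Feldman's binomial polynomials, and its nonvanishing follows Nesterenko's zero lemma in [LMN]. The simplification is to let the box principle also make one of the two numbers $v$-adically close to $1$. The analytic part then becomes the divisibility of one polynomial by a power of its variable. No complex or $p$-adic analysis is needed, and the places need not be treated separately.

A reader who accepts Proposition 2, as the earlier proofs do, can stop after §3. Our constants are effective but large. We do not recover Levin's separate numerical bound for $\mathbb P^2$ or Le Fourn's quantitative refinements.

## 2. Textbook facts used

Each $|\cdot|_v$ extends the usual or a $p$-adic absolute value of $\mathbb Q$. For a tuple $x$ in a number field $F$ of degree $d$, put $|x|_v=\max_j|x_j|_v$ and
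$$h(x)=\sum_v\frac{[F_v:\mathbb Q_v]}{d}\log^+|x|_v .$$

**Heights** [BG, Ch. 1]. The tuples in $F$ of given length and bounded height form a finite computable set. For $a\in F^*$ we have $h(1/a)=h(a)$ and Liouville's inequality $\log|a|_v\ge-d\,h(a)$. If $p$ is a polynomial with integer coefficients whose absolute values sum to $\lambda\geq 1$, then
$$h(p(a_1,a_2,\dots))\le\log\lambda+\sum_j(\deg_jp)\,h(a_j).\tag{1}$$

**Dirichlet's unit theorem** [BG, §1.5]. There are computable multiplicatively independent $\eta_1,\dots,\eta_\rho\in\Gamma$ such that every $\gamma\in\Gamma$ equals $\zeta\prod\eta_i^{b_i}$ with $\zeta$ a root of unity. Moreover $\max|b_i|\ll h(\gamma)$, effectively.

**Valuations.** If $\mathfrak p$ is a prime ideal of a subring $\mathcal B$ of a field, then some valuation ring $V$ of the field contains $\mathcal B$ and has $\mathfrak m_V\cap\mathcal B=\mathfrak p$ [Ma, Thm. 10.2]. Since $X$ is projective, every valuation ring of $\bar k(X)$ containing $\bar k$ dominates the local ring of some scheme point of $X_{\bar k}$ [Ha, II.4.7 and II.4.9].

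## 3. Proof of Theorem 1

Put $U_i=X\setminus\operatorname{Supp}D_i$. The idea of using valuation rings to compare sizes of functions goes back to Weil [We].

**Lemma 3.** *Let $|I|=m$. For $i\in I$ let $y_i\in\bar k(X)^*$ be regular on $U_i$. For $Q\in T$ let $g_Q\in\bar k(X)^*$ be regular at $Q$ and vanish there. Then*
$$1=\sum_{i\in I}\frac{f_i}{y_i}\quad\text{for some }f_i\in\mathcal B:=\bar k\big[\,1/y_i\ (i\in I),\ 1/g_Q\ (Q\in T)\,\big].\tag{2}$$

*Proof.* Otherwise all the $1/y_i$ lie in one maximal ideal of $\mathcal B$. They then lie in $\mathfrak m_V$ for some valuation ring $V\supset\mathcal B$ of $\bar k(X)$. Let $V$ dominate the local ring of the point $\xi$. No $y_i$ lies in $V$, so no $y_i$ is regular at $\xi$. Thus $\xi$ lies in the finite set $\bigcap_{i\in I}\operatorname{Supp}D_i$, and so $\xi$ is a point $Q\in T$. But then $g_Q\in\mathfrak m_V$, whereas $1/g_Q\in V$. ∎

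**Step 1: coordinates.** Choose $a\ge1$ with every $aD_i$ very ample. Let $x_i$ be a tuple of functions forming a $k$-basis of $L(aD_i)$. It is a closed embedding of $U_i$ in affine space, so $(x_1,\dots,x_n)$ is a closed embedding of $U=\bigcap U_i$.

The standard local height of $D_i$ is $a^{-1}\log^+|x_i|_v$. So the integrality of $R$ means that the $x_i(P)$, for $P\in R$, have a common denominator over $\mathcal O_{k,S}$. After rescaling $x_i$, their coordinates are $S$-integers. Put
$$H(P)=1+\min_ih(x_i(P)).$$
Each $x_i$ is injective, so it suffices to bound $H$ on $R\setminus Z$.

Let $f$ be regular on $U$. For each $i$, there is a finite open cover of $U$ on whose members $f$ is a quotient of polynomials in $x_i$ with nonvanishing denominator. Hence (1) gives
$$h(f(P))\ll_f H(P)\qquad(P\in U(k)).\tag{3}$$

**Step 2: units.** The group $\Phi_Q/k^*$ embeds in the group of divisors supported on $D$, so it is finitely generated. Let $G_Q$ consist of the functions $g=\phi/\phi(Q)-1$, where $\phi$ runs over a finite set of generators. Each $g\in G_Q$ is regular on $U$ and at $Q$, and vanishes at $Q$. If $P\in R\setminus Z$, then for every $Q\in T$ some $g\in G_Q$ has $g(P)\ne0$.

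The functions $\phi^{\pm1}$ are regular on $U$, so they are polynomials in $x_1,\dots,x_n$. Therefore all the numbers $1+g(P)$, for $P\in R$, are $S'$-units of one number field, for one finite set $S'$. Extend each $v\in S$ to $\bar k$. Proposition 2 and (3) give, for every $\varepsilon>0$,
$$\log^+|1/g(P)|_v\le\varepsilon H(P)+O_\varepsilon(1)\qquad(P\in R,\ g(P)\ne0,\ v\in S).\tag{4}$$

**Step 3: evaluating the identity.** We claim that there is a constant $C\ge0$ such that
$$\min_{i\in I}\log^+|x_i(P)|_v\le\frac{H(P)}{2|S|}+C\qquad(P\in R\setminus Z,\ v\in S,\ |I|=m).\tag{5}$$
Given $P$, $v$ and $I$, let $y_i$ be a coordinate of $x_i$ with $|y_i(P)|_v=|x_i(P)|_v$. For each $Q\in T$ choose $g_Q\in G_Q$ with $g_Q(P)\ne0$. Only finitely many families $(y_i,g_Q)$ can occur, and we fix one identity (2) for each.

If some $|y_i(P)|_v<1$, then (5) is trivial. Otherwise evaluate (2) at $P$. Since every $|1/y_i(P)|_v\le1$, the triangle inequality gives
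$$\min_{i\in I}\log|y_i(P)|_v\ \le\ \log\sum_{i\in I}|f_i(P)|_v\ \ll\ 1+\sum_{Q\in T}\log^+|1/g_Q(P)|_v .$$
Now (4), with $\varepsilon$ small enough, proves (5).

**Step 4: counting.** Fix $P\in R\setminus Z$. By (5), for each $v\in S$ at most $m-1$ indices $i$ satisfy $\log^+|x_i(P)|_v>H(P)/(2|S|)+C$. Since $(m-1)|S|<n$, some index $i$ satisfies this for no $v\in S$. The coordinates of $x_i(P)$ are $S$-integers, so
$$H(P)-1\le h(x_i(P))\le\sum_{v\in S}\log^+|x_i(P)|_v\le\tfrac12H(P)+|S|C.$$
Thus $H(P)\le2+2|S|C$.

**Effectivity.** Elimination theory computes the $x_i$, the set $T$, and the polynomial and rational expressions in Steps 1 and 2. Each identity (2) is found by linear algebra, trying polynomials $f_i$ of increasing degree. Lemma 3 guarantees that this search stops.

Two explicitly given local heights for $D_i$ differ by a computably bounded amount [BG, §2.2]. So (E1) gives an integer $b$ bounding the norms of the denominator ideals of the $x_i(P)$ in $\mathcal O_{k,S}$. Then $b!$ is a common denominator for Step 1.

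Finally, (E2) gives the generators of $\Phi_Q/k^*$, which Levin's proof also uses, and hence gives $Z$. So $C$ and $Z$ are computable. ∎

If one only wants some proper closed set containing $R$, then (E2) is unnecessary. Search for one nonconstant $\phi\in\Phi_Q$ for each $Q$, and run the same proof with that function alone.

## 4. Proof of Proposition 2

Write $|\cdot|=|\cdot|_v$ on $F$, and $d=[F:\mathbb Q]$. Let $L$ be any positive integer with
$$L>3(d+1)(7+5\log L),\tag{6}$$
and put $\delta=L^{-5}$. Every sufficiently large $L$ is allowed.

**Lemma 4.** *Let $A\ge1$ and $r\ge L^5$ be integers. Let $\alpha,\gamma\in F^*$, where $\alpha$ is not a root of unity, and put $\beta=\alpha^r\gamma$. If*
$$h(\alpha)\le A,\qquad|\alpha-1|\le\delta,\qquad h(\beta)\le\delta r,$$
*then $|\gamma-1|>e^{-2Ar/L}$.*

*Proof.* Put
$$M_1=\lceil r/L^3\rceil,\qquad M_2=AL^2,\qquad K=ALM_1,\qquad N=KL=M_1M_2 .$$
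Then $L^2\le M_1\le2r/L^3\le r/2$, and
$$LM_2\le K,\qquad LM_2\,\delta r\le K,\qquad N\le K^2\le e^K,\qquad N\le2Ar/L.\tag{7}$$
Suppose the lemma fails. Then $|\gamma-1|\le e^{-N}$.

Consider the matrix with entries
$$\binom{s+rt}{i}(\alpha^s\beta^t)^\ell .$$
Its $N$ rows are indexed by $0\le i<K$, $0\le\ell<L$. Its columns are indexed by $0\le s<2M_1$, $0\le t<M_2$. Since $2M_1\le r$, the integers $z=s+rt$ are distinct and less than $rM_2$. By (7), we have the inequalities of real numbers
$$\delta Lz\le K,\qquad\binom zi\le\delta^{-i}(1+\delta)^z\le(eL^5)^K,\qquad N!\le e^{NK}.\tag{8}$$

*The rows are independent.* A linear relation gives a nonempty set $\Lambda\subset\{0,\dots,L-1\}$ and nonzero polynomials $p_\ell$ of degree less than $K$ such that
$$\sum_{\ell\in\Lambda}p_\ell(s+rt)(\alpha^s\beta^t)^\ell=0\quad\text{for every column }(s,t).$$
Put
$$W(z)=\det\big(\alpha^{\nu\ell}p_\ell(z+\nu)\big)_{0\le\nu<|\Lambda|,\ \ell\in\Lambda}.$$
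Then $\deg W<N$. The leading coefficient of $W$ is the product of those of the $p_\ell$ and the Vandermonde determinant of the distinct numbers $\alpha^\ell$. So $W\ne0$.

For $s<M_1$ and $t<M_2$, the relations at the columns $(s+\nu,t)$ show that the matrix defining $W(s+rt)$ kills the nonzero vector $((\alpha^s\beta^t)^\ell)_{\ell\in\Lambda}$. Thus $W$ has $M_1M_2=N$ distinct roots, a contradiction.

We may therefore choose $N$ columns $(s_j,t_j)$ with determinant $\Delta\ne0$. Put $z_j=s_j+rt_j$.

*Lower bound for $|\Delta|$.* The determinant is an integer polynomial in $\alpha$ and $\beta$, of degrees at most $2NLM_1$ and $NLM_2$ respectively. By (8), the absolute values of its coefficients sum to at most $(e^2L^5)^{NK}$. By (1) and (7),
$$h(\Delta)\le NK(2+5\log L)+2NK+NK.$$
Liouville's inequality gives
$$\log|\Delta|\ge-dNK(5+5\log L).\tag{9}$$

*Upper bound for $|\Delta|$.* Since $\alpha^{s_j}\beta^{t_j}=\alpha^{z_j}\gamma^{t_j}$, we have $\Delta=f(1)$, where
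$$f(u)=\det\left(u^i\binom{z_j}{i}\big(1+(\alpha-1)u\big)^{\ell z_j}\big(1+(\gamma-1)u^N\big)^{\ell t_j}\right)_{(i,\ell),\,j}\in F[u].$$
For $\nu<N$, the coefficient of $u^\nu$ in the displayed entry is $0$ if $\nu<i$, and otherwise it is
$$\binom{z_j}{i}\binom{\ell z_j}{\nu-i}(\alpha-1)^{\nu-i}.$$
Along a fixed row, this is a polynomial in $z_j$ of degree at most $\nu$. The $z_j$ are distinct, so the vectors $w_\mu=(z_j^\mu)_j$, for $0\le\mu<N$, form a basis of $F^N$. In this basis, the $w_\mu$-coordinate of every row is therefore divisible by $u^\mu$. Hence
$$u^{N(N-1)/2}\ \text{ divides }\ f(u).$$

The norm $\|\sum c_\nu u^\nu\|=\sum|c_\nu|e^\nu$ on $F[u]$ is subadditive and submultiplicative. By (7), (8) and $|\gamma-1|\le e^{-N}$, each entry has norm at most
$$e^K\,(eL^5)^K\,(1+e\delta)^{Lz_j}\,2^{LM_2}\le(e^6L^5)^K.$$
So $\|f\|\le(e^7L^5)^{NK}$. The divisibility gives $|f(1)|\le e^{-N(N-1)/2}\|f\|$, and therefore
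$$\log|\Delta|\le-N^2/3+NK(7+5\log L).\tag{10}$$
Since $N=KL$, inequalities (9) and (10) contradict (6). ∎

*Proof of Proposition 2.* Write $\gamma=\zeta\prod\eta_i^{b_i}$ as in §2, and put $B=\max|b_i|$. (On exponents and fractional parts, $|\cdot|$ is the ordinary absolute value.) Fix a positive integer $c\ge\sum h(\eta_i)$. We may assume $|\gamma-1|\le1/2$. We show that
$$-\log|\gamma-1|\le2cB/L\qquad\text{whenever }B\ge B_0,\tag{11}$$
with $B_0$ computable from $F$, $\Gamma$, $v$ and $L$. This suffices, because $B\ll h(\gamma)$, we may take $L$ as large as we like, and Liouville's inequality handles the finitely many $\gamma\neq1$ with $B<B_0$.

For integers $0\le s\le B$ put
$$\gamma_s=\prod_i\eta_i^{\lfloor sb_i/B\rfloor},\qquad\theta_{s,i}=sb_i/B-\lfloor sb_i/B\rfloor .$$
Then $\log|\gamma_s|=(s/B)\log|\gamma|-\sum_i\theta_{s,i}\log|\eta_i|$ is bounded independently of $\gamma$ and $s$. So the points $(\gamma_s,\theta_s)$ lie in a fixed compact set, the product of an explicit annulus in $F_v^*$ and the cube $[0,1]^\rho$. Divide this set into $q_0$ cells such that any two points $(a,\theta)$, $(a',\theta')$ of one cell satisfy
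$$|a/a'-1|\le\delta,\qquad\max_i|\theta_i-\theta_i'|\le\delta/(2c).$$
The number $q_0$ is computable and independent of $\gamma$. Put $B_0=2cq_0^2L^5$, and let $B\ge B_0$.

By the box principle, two indices $0\le s<s+q\le q_0$ give points in the same cell. Put $\alpha=\gamma_s/\gamma_{s+q}=\prod\eta_i^{-p_i}$. Then
$$|\alpha-1|\le\delta,\qquad|p_i-qb_i/B|\le\delta/(2c)<1 .$$
The $p_i$ are integers, so $\max|p_i|=q$. Thus $\alpha$ is not a root of unity, and $h(\alpha)\le cq$.

Put $r=\lfloor B/q\rfloor$. Then $r\ge2cq/\delta\ge L^5$, and
$$|b_i-rp_i|\le|b_i|\Big(1-\frac{rq}B\Big)+r\Big|\frac{qb_i}B-p_i\Big|\le q+\frac{\delta r}{2c}\le\frac{\delta r}c .$$
Hence $\alpha^r\gamma=\zeta\prod\eta_i^{b_i-rp_i}$ has height at most $\delta r$. Lemma 4 with $A=cq$ gives
$$-\log|\gamma-1|<2cqr/L\le2cB/L.$$
This proves (11), and completes the proofs of Proposition 2 and Theorem 1. ∎
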